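\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbf M}
\newcommand{\on}{\mathbin{\llcorner}}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\par\smallskip\noindent\texttt{#1}\par}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\err}{err}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{constr}[equation]{Construction}

\begin{document}
\title{Normal currents without lower-dimensional pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For $2\le k\le n-2$ we construct in $\R^n$ a simple normal $k$-current without boundary on whose support every nonzero flat $j$-chain of finite mass, $2\le j\le k$, has Hausdorff dimension at least $n-k+j$. This bound is the largest possible, and it strengthens the pure $2$-unrectifiability obtained by Schioppa. In particular, the current is not an integral of flat chains concentrated on sets of dimension less than $n$. The bound holds for all measures with $j$ independent directions, and in this form the construction extends to $k=n-1$.
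\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Results}
Schioppa \cite{Sch16} constructed in $\R^{k+2}$ a simple normal $k$-current with purely $2$-unrectifiable support. Such a current is not a superposition of rectifiable currents. This leaves open how far from rectifiable the pieces of a decomposition have to be: they might, for instance, still have Hausdorff dimension $k$. We show that they can be forced to have the dimension of the ambient space. We also find the optimal bound for the currents of each intermediate dimension that live on the support.

\begin{defn}[Independent directions]
A finite measure $\nu$ on $\R^n$ \textbf{has $j$ independent directions} if there are countably many normal $1$-currents whose Radon--Nikodym densities with respect to $\nu$ span, at $\nu$-a.e.\ point, a space of dimension at least $j$.
\end{defn}

The property passes to finite measures $\nu'\ll\nu$. It holds for the mass measure of a normal $j$-current, as one sees by contracting with the coordinate $(j-1)$-forms. For $j<n$, a flat $j$-chain of finite mass is the restriction of a normal current to a Borel set \cite[Thm.~1.1]{AM23}. So the property also holds for the mass of such a chain, and in particular for $j$-rectifiable measures. By \cite[Sec.~6]{AM16} it says that the decomposability bundle of $\nu$, which is generated by its Alberti representations, has dimension at least $j$; we will not need this fact.

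\begin{defn}[Thick sets]
A Borel set $K\subset\R^n$ is \textbf{$k$-thick} if, for every $j\ge2$ and every $\nu$ with $j$ independent directions,
\[
\nu(A)=0\quad\text{for all Borel $A\subset K$ with }\dim_H A<n-k+j.
\]
\end{defn}

By a \textbf{cycle} we mean a compactly supported normal current without boundary.

\begin{thm}\label{thm:main}
Let $2\le k\le n-2$. There is a nonzero simple $k$-cycle in $\R^n$ whose support is $k$-thick. Moreover, every $k$-cycle is a weak limit of such cycles, with convergence of the masses.
\end{thm}

\begin{cor}\label{cor:main}
Let $T$ be a nonzero cycle as in Theorem~\ref{thm:main}. Then $\spt T$ is purely $2$-unrectifiable. Moreover, $T$ has no representation $T=\int R_t\,dt$, with $\int\M(R_t)\,dt<\infty$, in which each $R_t$ is a flat $k$-chain whose mass is concentrated on a set of Hausdorff dimension less than $n$.
\end{cor}
\begin{proof}
For the first claim take $j=2$. For the second, the case $j=k$ gives $R_t\on\spt T=0$ for a.e.\ $t$, whence $T=T\on\spt T=0$.
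\end{proof}

Theorem~\ref{thm:main} is sharp in three respects.
\begin{itemize}
\item The number $n-k+j$ cannot be increased for any $2\le j\le k$. Indeed, every nonzero normal $k$-current has a nonzero slice which is a normal $j$-current supported in an affine plane of dimension $n-k+j$ \cite[4.3]{Fed}.
\item There is no such bound for $j=1$, because the mass of a normal $1$-current is an integral of length measures of Lipschitz curves \cite{Smi}.
\item The range of $k$ cannot include $n-1$, because normal currents of codimension one are integrals of rectifiable currents without loss of mass \cite[Thm.~1.3]{AM23}.
\end{itemize}
For measures the last obstruction disappears.

\begin{thm}\label{thm:codim1}
Let $n\ge3$. There is a nonzero measure on $\R^n$ with $n-1$ independent directions whose support is compact and $(n-1)$-thick, hence purely $2$-unrectifiable.
\end{thm}

Here the bound is trivially optimal for $j=n-1$. We do not claim optimality in Theorem~\ref{thm:codim1} for smaller $j$.

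\subsection{Relation to previous work}
Morgan \cite[Problem~3.8]{Bro} asked whether normal currents are convex integral combinations of integral currents. Non-involutive plane fields give counterexamples; see \cite{Zwo} and the discussion in \cite{AMas}. Schioppa showed, first in metric spaces \cite{Sch15} and then in Euclidean spaces \cite{Sch16}, that the answer stays negative if one allows rectifiable pieces and cancellation of mass. A much weaker request is the following.
\begin{description}
\item[(Q-Dim)] Is every normal $k$-current in $\R^n$, $k<n$, an integral of flat chains of finite mass, each concentrated on a set of dimension less than $n$?
\end{description}
The answer is positive for $k=1$ and $k=n-1$ by the results quoted above. Corollary~\ref{cor:main} shows that it is negative for all $2\le k\le n-2$.

The second source is a question of Alberti, Cs\"ornyei and Preiss, in the form given to it in \cite{Sch16}.
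\begin{description}
\item[(Q-ACP)] Is a measure on $\R^n$ with $k$ independent directions an integral of $k$-rectifiable measures?
\end{description}
Schioppa's theorem gives a negative answer for $2\le k\le n-2$. For $(k,n)=(2,3)$ a counterexample was announced by M\'ath\'e (see the accounts in \cite{Sch16,ABMT}). In their recent disproof of the flat chain conjecture, Alberti, Bellettini, Marchese and Tak\'a\v c \cite{ABMT} construct a measure on $\R^3$ with two independent directions whose support meets every Lipschitz graph over the horizontal plane in a set of zero area. They reach higher dimensions by taking products with cubes, and such products are not purely $2$-unrectifiable. These results exclude rectifiable pieces. Theorems~\ref{thm:main} and~\ref{thm:codim1} exclude, for all $2\le k\le n-1$, every piece with $k$ independent directions and dimension less than $n$.

Several ideas below are borrowed. Branched covers with amplitudes that are square summable but not summable come from \cite{Sch16}. So does changing the branching plane from one generation to the next, which is credited there to Kleiner. Summing a series of multivalued functions is the scheme of Wermer's examples in complex analysis; see \cite{Duj}. A spiral pattern is used in codimension one in \cite{ABMT}. Deducing dimension from information at most scales is in the spirit of \cite{HS}, and Lemma~\ref{lem:support} uses the radial projections of the Federer--Fleming deformation theorem. The main new point is to replace the search for holes in Lipschitz graphs by an almost invariance of arbitrary measures under a large monodromy group.

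\subsection{Organization}
Write $n=k+m$. The proof has three layers.
\begin{description}
\item[Layer 1] Compact $k$-thick sets in $\R^{k+m}$, for every $m\ge1$ (Section~\ref{sec:sets}).
\item[Layer 2] For $m\ge2$, a cycle concentrated on copies of these sets, and a deformation which makes its whole support thick (Section~\ref{sec:current}).
\item[Layer 3] For $m=1$, a measure with $k$ independent directions on copies of these sets (Section~\ref{sec:measure}).
\end{description}
At generation $i$ each sheet splits into about $i^{m/2}$ sheets, and going once around a branch locus moves a sheet to an adjacent one. At most generations, a measure with two independent directions is invariant under this motion up to an error of about $i^{-1/2}$. This is just enough to spread it over the new sheets.

\subsection{Notational conventions}
We follow \cite{Fed} for currents, except that normal currents other than cycles need not have compact support. We fix $k\ge2$ and $m\ge1$, write points of $\R^n$ as $p=(x,z)\in\R^k\times\R^m$, and say thick for $k$-thick. Unless stated otherwise, the constants in $\lesssim$ and $\approx$ depend only on $n$. Sections of coverings are always continuous.

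\begin{lem}[Stability of thickness]\label{lem:ideal}
Thickness is preserved by taking Borel subsets, countable unions, and images under smooth diffeomorphisms between open sets. Purely $1$-unrectifiable Borel sets are thick.
\end{lem}
\begin{proof}
Subsets and unions are clear. Diffeomorphisms preserve dimension. They also preserve the number of independent directions of a measure compactly supported in their domain: multiply the $1$-currents by a cut-off function and push them forward. Finally, by \cite{Smi} the mass of a normal $1$-current vanishes on purely $1$-unrectifiable sets, and hence so does every measure with at least one direction.
\end{proof}

\section{Thick sets in $\R^{k+m}$}\label{sec:sets}

\begin{constr}[The planar patterns $Y^q$]\label{constr:pattern}
A \textbf{dipole} in a closed disc $D\subset\R^2=\mathbb C$ is a smooth map $u:\R^2\setminus\{c_+,c_-\}\to S^1$, with \textbf{punctures} $c_\pm\in\Int D$, of the following form. It equals $1$ off a compact subset of $\Int D$, it equals $(y-c_+)/|y-c_+|$ near $c_+$, and it equals the conjugate of $(y-c_-)/|y-c_-|$ near $c_-$. Dipoles exist because the two degrees add up to zero. For each integer $q\ge2$ we define sets $Y^q(y)\subset\R^m$.

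\step{Case $m\ge2$.}
Fix disjoint closed discs $D_{a,t}\subset(0,1)^2$ with dipoles $u_{a,t}$, for $1\le a\le m$ and $t\in\{0,1\}$. For $y\in[0,1]^2$ outside the discs let $Y^q(y)=\{1,\dots,q\}^m$. For $y\in D_{a,t}$, replace each pair $\{w,w+e_a\}\subset\{1,\dots,q\}^m$ with $w_a\equiv t\pmod 2$ by the two points
\begin{equation}\label{eq:pair}
w+\tfrac12e_a\pm\Bigl(\tfrac12\cos\tfrac\vartheta2\,e_a+\tfrac14\sin\tfrac\vartheta2\,e_{a+1}\Bigr),
\end{equation}
where $\vartheta$ is an argument of $u_{a,t}(y)$ and $e_{m+1}=e_1$. Unpaired points stay in place. Extend $Y^q$ so that it is $\Z^2$-periodic.

\step{Case $m=1$.}
Fix one dipole $u$ in a disc contained in $(0,1)^2$. Extend it from $[0,1]^2$ by the rules $u(y+e_1)=\overline{u(y)}$ and $u(y+e_2)=u(y)$. Independently of $q$, let
\[
Y^q(y)=\{w\in\R:2\pi w\text{ is an argument of }u(y)\}.
\]

In both cases let $Z$ be the $\Z^2$-periodic set of all punctures, let $d(y)=\dist(y,Z)$, and let $Y^q=\{(y,w):y\notin Z,\ w\in Y^q(y)\}$.
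\end{constr}

\begin{lem}[Separation and monodromy]
The set $Y^q$ is a covering of $\R^2\setminus Z$, and the following hold uniformly in $q$.
\begin{description}
\item[(Sep)] Distinct points of a fiber are at distance at least $1/2$. Local sections $g$ are smooth, with $|Dg|\lesssim d^{-1}$ and $|D^2g|\lesssim d^{-2}$.
\item[(Mon)] Let $0<\rho\le1$, $d(y)\ge\rho$ and $\ell\in\{1,\dots,q\}$. There are $\ell^m$ piecewise smooth loops based at $y$, of length $\lesssim\ell$ and diameter $\lesssim1$, along which $d\gtrsim\rho$, and whose lifts from any given point of $Y^q(y)$ have distinct endpoints.
\end{description}
\end{lem}
\begin{proof}
The derivative bounds follow from those for the argument of a dipole. Separation is clear for $m=1$. For $m\ge2$, the two points \eqref{eq:pair} are at least $1/2$ apart. Any other two points coming from the same lattice line parallel to $e_a$ differ by at least $1$ in the $a$-th coordinate. Points coming from different lines differ by at least $1-2\cdot\frac14$ in another coordinate.

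For (Mon), join $y$ to $\Z^2$ by a path of bounded length on which $d\gtrsim\rho$; this reduces the claim to $y=0$. If $m=1$, use the first $\ell$ powers of a loop around one puncture. If $m\ge2$, consider a loop which enters only $D_{a,t}$ and turns once around one of its punctures. Its monodromy is the involution $\sigma_{a,t}$ exchanging the two points of each pair. The product $\sigma_a=\sigma_{a,0}\sigma_{a,1}$ changes only the $a$-th coordinate. It acts there as a $q$-cycle, going up through the odd numbers and down through the even ones. Use the loops corresponding to $\sigma_1^{l_1}\cdots\sigma_m^{l_m}$ with $0\le l_a<\ell$.
\end{proof}

\begin{constr}[The sets $G_I$]\label{constr:G}
Fix a large integer $i_0$, put $h_{i_0}=1$, and for $i>i_0$ let
\begin{gather*}
L_i=\lceil\log i\rceil,\qquad \delta_i=i^{-1/2}L_i^{-2},\qquad q_i=\lceil i^{1/2}\rceil L_i^4,\\
h_i=\frac{h_{i-1}}{200mq_i},\qquad r_i=\frac{h_i}{\delta_i}.
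\end{gather*}
Here $h_i$ will be the distance between the sheets of generation $i$, and $r_i$ the horizontal scale of their pattern. Note that
\begin{equation}\label{eq:param}
\sum_i\delta_i^2L_i^2<\infty,\qquad \frac{h_{i-1}}{r_i}\approx q_i\delta_i\approx L_i^2 .
\end{equation}
Choose $2\times k$ matrices $\pi_i$ whose empirical distributions converge weakly to the normalized Lebesgue measure on $\Pi=[0,1/(4k)]^{2k}$. After perturbations of size $O(1/L_i)$, we may assume that $\pi_i$ has rank $2$, that $\|\pi_i\|\le1$, and that all entries of $L_i\pi_i$ are odd integers. Let $b_i\in[0,2]^2$; in this section the $b_i$ are arbitrary. Put
\[
y_i(x)=r_i^{-1}\pi_ix+b_i,\qquad X_i=\{(x,w):(y_i(x),w)\in Y^{q_i}\}.
\]
Then $X_i$ is a covering of $\R^k\setminus y_i^{-1}(Z)$. For $(x,w)\in X_i$ let $\xi_i(x,w)=h_iDg(x)$, where $g$ is the local section of $X_i$ through $(x,w)$.

For an integer $I\ge i_0$, let $G_I$ consist of the points $(x,\sum_{i>I}h_iw_i)$ such that $|x|\le I$ and, for all $i>I$,
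\begin{equation}\label{eq:address}
(x,w_i)\in X_i,\quad d(y_i(x))\ge\delta_i,\quad |w_i|\le mq_i,\quad
\Bigl|\sum_{I<l\le i}\xi_l(x,w_l)\Bigr|\le1 .
\end{equation}
We call $(w_i)$ an \textbf{address} of the point. The bound on $|w_i|$ gives
\begin{equation}\label{eq:tail}
\sum_{l>i}h_l|w_l|\le h_i/100 .
\end{equation}
The conditions \eqref{eq:address} are closed, so $G_I$ is compact.
\end{constr}

In the rest of this section $G=G_I$ is fixed and nonempty, and all generation indices are larger than $I$.

\begin{lem}[Local sheets]\label{lem:sheets}
There is $c\in(0,1/(8\sqrt k))$ such that, with
\[
s_i=ch_i,\qquad U_i=\{p:\dist(p,G)<s_i\},
\]
there are continuous maps $w_i:U_i\to\R^m$ with the following property. For each $p=(x,z)\in U_i$ there are sections $g_l$ of $X_l$, $l\le i$, over $B(x,h_i/4)$ such that $w_l(x',z')=g_l(x')$ near $p$. Moreover, $F=\sum_{l\le i}h_lg_l$ satisfies $|DF|\lesssim1$ on that ball, and $|z-F(x)|\lesssim h_i$.
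\end{lem}
\begin{proof}
First let $p=(x,z)\in G$, with a chosen address. For $l\le i$ we have $d\circ y_l\ge\delta_l/2$ on $B(x,h_i/2)$, so the $l$-th entry of the address extends to a section $g_l$ over this ball. By (Sep), $|h_lD^2g_l|\lesssim h_l(r_l\delta_l)^{-2}=1/h_l$. Since $\sum_{l\le i}h_i/h_l\le2$, the last condition in \eqref{eq:address} shows that the partial sums $F_l=\sum_{l'\le l}h_{l'}g_{l'}$, $l\le i$, satisfy $|DF_l|\lesssim1$ on the ball.

Let $p'=(x',z')\in G$ have address $(w'_l)$, with $|p-p'|<2s_i$. Suppose that $l\le i$ is the first index with $g_l(x')\ne w'_l$. Then (Sep) and \eqref{eq:tail} give
\[
\frac{h_l}2\le\Bigl|F_l(x')-\sum_{l'\le l}h_{l'}w'_{l'}\Bigr|
\le|F_l(x')-F_l(x)|+|z-z'|+\frac{h_l}{50}\le O(ch_i)+\frac{h_l}{50},
\]
which is false for small $c$. So the sections attached to $p$ and $p'$ agree at $x'$, and hence on the intersection of their domains. We may therefore define $w_i(\tilde x,\tilde z)=g_i(\tilde x)$ on $B(p,s_i)$, independently of $p\in G$ and of its address. On this ball $w_l$ is given by $g_l$ for every $l\le i$, and the assertions follow.
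\end{proof}

Put $f_i=\sum_{l\le i}h_lw_l$ on $U_i$; locally it is a function of $x$ alone. Fix smooth functions $0\le\zeta_i\le1$, compactly supported in $U_i$ and equal to $1$ on $U_{i+1}$, with $|D\zeta_i|\lesssim1/h_i$.

\begin{lem}[No vertical directions]\label{lem:vertical}
Let $S=(v,v')\lambda$ be a normal $1$-current, with $v\in\R^k$ and $v'\in\R^m$. Then $|v'|\lesssim|v|$ at $\lambda$-a.e.\ point of $G$.
\end{lem}
\begin{proof}
Let $\psi\in C_c^\infty(\R^n)$ and apply $\partial S$ to the components of $\psi\zeta_i(z-f_i)$. Since $|z-f_i|\lesssim h_i$, we get, with a constant depending on $\psi$ and $S$,
\[
\Bigl|\int\psi\zeta_i\,(v'-Df_i\,v)\,d\lambda\Bigr|\lesssim h_i+\|S\|(U_i\setminus U_{i+1})\longrightarrow0 .
\]
As $|Df_i|\lesssim1$ and $\zeta_i\to\one_G$, it follows that $|\int_G\psi v'\,d\lambda|\lesssim\int_G|\psi||v|\,d\lambda$, now with a dimensional constant. Since $\psi$ is arbitrary, the claim follows.
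\end{proof}

\begin{constr}[Cells and errors]\label{constr:cells}
\step{Step 1: Cells.}
For $\omega\in\R^k$, to be chosen later, let $\mathcal D_i$ be the family of half-open cubes of the grid $\omega+s_i\Z^k$. These grids are nested. An \textbf{$i$-cell} over $Q\in\mathcal D_i$ is a nonempty set
\[
\{p=(x,z)\in U_i:x\in Q,\ w_l(p)=g_l(x)\text{ for all }l\le i\},
\]
where the $g_l$ are sections of $X_l$ over $Q$. Lemma~\ref{lem:sheets} gives the following facts.
\begin{itemize}
\item The $i$-cells form a countable partition of $U_i$ into sets of diameter $\lesssim h_i$. Each $(i+1)$-cell lies in an $i$-cell, its parent.
\item The indicator of an $i$-cell over $Q$ is locally constant on $U_i\cap\{x\in\Int Q\}$.
\item For $p\in G$, the ball $B(p,s_i)$ meets at most $3^k$ of the $i$-cells.
\end{itemize}

\step{Step 2: A martingale.}
Let $2\le j\le k$, let $S_1,\dots,S_j$ be normal $1$-currents, and let $\lambda$ be a finite measure with $\lambda\ge\|S_a\|+\|\partial S_a\|$ for all $a$. Write $S_a=(v_a,v_a')\lambda$, so that $|v_a|\le1$, and put $v=(v_1,\dots,v_j)$. Cells of zero measure will be ignored.

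Let $v^i$ be the conditional expectation of $v$, for the measure $\lambda$, with respect to the $\sigma$-algebra generated by the cells of generation at most $i$. On an $i$-cell it is the mean of $v$. The $\sigma$-algebra generated by all cells contains the Borel subsets of $G$. Hence $v^i\to v$ at $\lambda$-a.e.\ point of $G$.

\step{Step 3: Quiet cells.}
Define
\[
\err_i=i^{-1}+|v^{i+2}-v^{i-1}|+\delta_i^{-1}\one_{U_i\setminus U_{i+2}} .
\]
Martingale differences are orthogonal in $L^2(\lambda)$, and each point lies in at most two of the sets $U_i\setminus U_{i+2}$. So the Cauchy--Schwarz inequality and \eqref{eq:param} give $\sum_i\delta_i\int\err_i\,d\lambda<\infty$. Call an $(i-1)$-cell $C$ \textbf{quiet} if
\[
\int_C\err_i\,d\lambda\le\frac{\lambda(C)}{i\delta_i};\qquad\text{note that }\frac1{i\delta_i}\approx\frac{L_i^6}{q_i}.
\]
If $N_i$ is the union of the other $(i-1)$-cells, then $\lambda(N_i)\le i\delta_i\int\err_i\,d\lambda$. Hence
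\begin{equation}\label{eq:noisy}
\sum_i\lambda(N_i)/i<\infty .
\end{equation}
For an $(i-1)$-cell $C$, let $\bar v_a$ be the value of $v_a^{i-1}$ on $C$. Let $\mu_C$ be the image of $\lambda(C)^{-1}\lambda\on(C\cap U_i)$ under $p\mapsto(x,w_i(p))$. It is a measure on $X_i$ of mass at most $1$.
\end{constr}

Derivatives of functions on $X_i$ are taken in the local coordinate $x$.

\begin{lem}[Almost invariance]\label{lem:inv}
Let $i$ be large, let $C$ be a quiet $(i-1)$-cell over $Q$, and let $1\le\Lambda\le q_i$. Let $\phi\in C^\infty(X_i)$ vanish for $x$ outside a compact subset of $\Int Q$, and assume that $|D^l\phi|\le(\Lambda/r_i)^l$ for $l=0,1,2$. Then
\[
\Bigl|\int D\phi\,\bar v_a\,d\mu_C\Bigr|\lesssim\frac{\Lambda}{r_i}\,\frac{L_i^6}{q_i}\qquad(1\le a\le j).
\]
\end{lem}
\begin{proof}
Regard $\phi$ as the function $\phi(x,w_i(p))$ on $U_i$. Then $\one_C\zeta_i\phi$ is smooth and compactly supported in $\R^n$. Applying $\partial S_a$ to it, and using $r_i\le1/i$ and $h_i=\delta_ir_i$, we get
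\begin{equation}\label{eq:test}
\Bigl|\int_C\zeta_i\,D\phi\,v_a\,d\lambda\Bigr|\lesssim\lambda(C)+\frac{\lambda(C\cap U_i\setminus U_{i+1})}{h_i}
\le\frac\Lambda{r_i}\int_C\err_i\,d\lambda .
\end{equation}
We make four changes in the integral on the left. Each costs at most a constant times the right-hand side.

First, replace $\zeta_i$ by $\one_{U_{i+2}}$. Second, replace $v_a$ by $v_a^{i+2}$. This is allowed because the oscillation of $D\phi$ on an $(i+2)$-cell is
\[
\lesssim\Bigl(\frac\Lambda{r_i}\Bigr)^2h_{i+2}\le\frac{\Lambda}{r_i}\,\frac{\delta_i}{q_i}\le\frac\Lambda{r_i}\,\frac1i .
\]
Third, replace $v_a^{i+2}$ by $\bar v_a$. Fourth, replace $\one_{U_{i+2}}$ by $\one_{U_i}$. The resulting integral is $\lambda(C)\int D\phi\,\bar v_a\,d\mu_C$, and the lemma follows because $C$ is quiet.
\end{proof}

Fix $\alpha,\kappa\in(0,1)$. Call an $(i-1)$-cell $C$ \textbf{transverse} if
\[
|\bar v_1\wedge\dots\wedge\bar v_j|>\alpha\quad\text{and}\quad|\det(\pi_i\bar v_1,\pi_i\bar v_2)|>\alpha .
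\]
Call an $i$-cell $C'\subset C$ \textbf{heavy} if $\lambda(C')>q_i^{-m-j+\kappa}\lambda(C)$.

\begin{lem}[Heavy cells carry little mass]\label{lem:spread}
There is $R$, depending only on $\alpha$ and $n$, such that the following holds for all large $i$. Let $C$ be a quiet transverse $(i-1)$-cell over $Q$, and let $Q'=\{x\in Q:\dist(x,\partial Q)\ge Rr_i\}$. Then the part over $Q'$ of the union of the heavy $i$-cells in $C$ has measure at most $L_i^{-2}\lambda(C)$.
\end{lem}
\begin{proof}
\step{Step 1: An averaging inequality.}
Rescale $x$ so that $r_i=1$; then $Q$ has side $\approx L_i^2$. Write $q=q_i$, $\mu=\mu_C$ and $\Sigma=y_i^{-1}(Z)$. In this proof constants may depend on $\alpha$, and $\lessapprox$ means $\lesssim$ up to a fixed power of $L_i$. Define $\rho$ by
\[
\rho^{(n+2)^2}=q^{-\kappa/2}.
\]
Then $\rho$ is a negative power of $q$, and $q\rho^{k+2}$ is a positive power of $q$.

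Each $i$-cell $C'\subset C$ corresponds to the graph of a section of $X_i$ over a cube of side $c\delta_i\lessapprox1/q$. We call this graph a \textbf{tile}; its $\mu$-measure is $\lambda(C')/\lambda(C)$. There are at most $q^{m+j-\kappa}$ heavy tiles.

Let $W$ be the span of the $\bar v_a$. By transversality, every unit vector of $W$ is a combination of the $\bar v_a$ with bounded coefficients, and $\pi_i$ has a linear right inverse $\pi^+:\R^2\to W$ of bounded norm.

Let $\phi\ge0$ be as in Lemma~\ref{lem:inv}, vanishing for $x$ outside a compact set $V$. Let $\gamma$ be a piecewise smooth path in $W$, starting at $0$, such that $V+\gamma(t)\subset\Int Q\setminus\Sigma$ for all $t$. Lifting the translations by $\gamma(t)$ to $X_i$ transports $\phi$ to functions $\phi_t$. They have the same derivative bounds as $\phi$, and $\partial_t\phi_t=-D\phi_t\,\gamma'(t)$. Denote the final one by $\phi^\gamma$. By Lemma~\ref{lem:inv}, the integrals of $\phi$ and $\phi^\gamma$ differ by $\lessapprox\operatorname{length}(\gamma)\Lambda/q$. So if $\gamma$ is a random path of length $\lesssim\ell$, then
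\begin{equation}\label{eq:average}
\int\phi\,d\mu\lessapprox\sup_{X_i}\E\,\phi^\gamma+\frac{\ell\Lambda}q .
\end{equation}
If $\phi$ is a smooth function of $x\in\R^k$ alone, we simply translate it, and there is no need to avoid $\Sigma$. Below, $V$ lies within distance $1$ of $Q'$ and all paths have bounded diameter. We choose $R$ so large that the translates of $V$ stay in $\Int Q$.

\step{Step 2: The neighbourhood of the branch locus.}
Take $\phi=\psi(x)\beta(y_i(x))$. Here $\psi$ is a cut-off function equal to $1$ on $Q'$, and $\beta$ is a $\Z^2$-periodic cut-off function equal to $1$ on $\{d\le\rho\}$ and supported in $\{d\le2\rho\}$. Thus $\Lambda\approx1/\rho$. Let $\gamma$ be the segment from $0$ to $\pi^+(t)$, with $t$ uniform in $[0,1]^2$. Then $\E\,\phi^\gamma\lesssim\rho^2$, and \eqref{eq:average} gives
\begin{equation}\label{eq:branch}
\mu\{x\in Q',\ d(y_i(x))\le\rho\}\lessapprox\rho^2+(\rho q)^{-1}\lesssim\rho .
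\end{equation}
Cover the rest of $Q'$ by $\lessapprox\rho^{-k}$ balls $B=B(x_0,c_1\rho)$ with $x_0\in Q'$ and $d(y_i(x_0))\ge\rho$. The constant $c_1$ is chosen so small that $d>5c_1\rho$ on the loops of (Mon).

Fix such a ball. Over $4B$ the covering $X_i$ splits into sheets, and each tile with a point over $B$ lies in one of them. Call a sheet \textbf{crowded} if it contains more than $q^{j-\kappa/2}$ heavy tiles. There are at most $q^{m-\kappa/2}$ crowded sheets.

\step{Step 3: Crowded sheets.}
On the crowded sheets let $\phi$ be a cut-off function equal to $1$ over $B$ and supported over $2B$; elsewhere let $\phi=0$. Again $\Lambda\approx1/\rho$. Put $\ell=\lceil q\rho^{k+2}\rceil$. Choose uniformly one of the $\ell^m$ loops $\Gamma$ which (Mon) provides at $y_i(x_0)$, and let $\gamma=\pi^+(\Gamma-y_i(x_0))$.

Since $y_i(x_0+\gamma)=\Gamma$, the translates of $4B$ avoid $\Sigma$, and the transport permutes the sheets by the monodromy of $\Gamma$. A given crowded sheet is sent to a given sheet by at most one of the loops. Therefore \eqref{eq:average} gives
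\[
\int\phi\,d\mu\lessapprox\frac{q^{m-\kappa/2}}{\ell^m}+\frac{\ell}{\rho q}
\lesssim\rho^{(n+2)^2-m(k+2)}+\rho^{k+1}\lesssim\rho^{k+1}.
\]

\step{Step 4: The other sheets.}
Let $H$ be the part over $B$ of the union of the heavy tiles in sheets that are not crowded. Put $\theta=q^{-1}\rho^{-k}$. For large $i$, this is larger than the diameter of a tile and smaller than $c_1\rho$. Mollifying within each sheet, we find $\phi\ge\one_H$, supported in the $\theta$-neighbourhood of $H$ in these sheets, with $\Lambda\approx1/\theta$.

Let $\gamma$ be the segment from $0$ to a uniform point of the $j$-dimensional ball $W\cap B(0,c_1\rho)$. The translated neighbourhood of one tile contains a given point with probability $\lesssim(\theta/\rho)^j$. Hence
\[
\mu(H)\lessapprox q^{j-\kappa/2}\Bigl(\frac\theta\rho\Bigr)^j+\frac\rho{\theta q}
=\rho^{(n+2)^2-j(k+1)}+\rho^{k+1}\lesssim\rho^{k+1}.
\]

Sum the bounds of Steps 3 and 4 over the balls $B$ and add \eqref{eq:branch}. The part of the heavy tiles over $Q'$ has $\mu$-measure $\lessapprox\rho$, which is less than $L_i^{-2}$ for large $i$.
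\end{proof}

\begin{thm}[Thickness of $G_I$]\label{thm:G}
For every choice of the $b_i$, the sets $G_I$ are thick.
\end{thm}
\begin{proof}
\step{Step 1: Reductions.}
Let $\nu$ have $j\ge2$ independent directions, and let $A\subset G$ be a Borel set with $\dim_HA<m+j$. After splitting $\nu$ into countably many parts, we may assume that $j$ fixed normal currents $S_1,\dots,S_j$ have independent densities $\nu$-a.e. Let $\lambda=\nu+\sum_a(\|S_a\|+\|\partial S_a\|)$ and write $S_a=(v_a,v_a')\lambda$.

Lemma~\ref{lem:vertical}, applied to the rational combinations of the $S_a$, shows that $v_1,\dots,v_j$ are independent $\nu$-a.e.\ on $G$. If $j>k$ this gives $\nu(G)=0$, so assume $j\le k$. Choose $\kappa$ and $t$ with
\[
\dim_HA<t<(1-\kappa)(m+j-\kappa).
\]
Let $G^\alpha$ be the set of points of $G$ at which $|v_1\wedge\dots\wedge v_j|>\alpha$ and the set
\[
\{\pi\in\Pi:|\det(\pi v_1,\pi v_2)|>2\alpha\}
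\]
has normalized measure greater than $1-\kappa$. When $v_1,v_2$ are independent, this determinant is a nonzero polynomial in $\pi$. So the sets $G^\alpha$ exhaust $\nu$-almost all of $G$ as $\alpha\searrow0$. It suffices to fix $\alpha$ and prove that $\lambda(A\cap G^\alpha)=0$.

\step{Step 2: Most generations are not heavy.}
Let $V_i$ be the set of points whose $x$ is within $Rr_i$ of the boundary of its cube in $\mathcal D_{i-1}$. If $\omega$ is uniform in $[0,s_{I+1})^k$, then $\E\,\lambda(V_i)\lesssim RL_i^{-2}\lambda(\R^n)$ by \eqref{eq:param}. Since $\sum_i1/(iL_i^2)<\infty$, we can fix $\omega$ with $\sum_i\lambda(V_i)/i<\infty$.

Let $H_i$ be the union of the heavy $i$-cells with transverse parent. For large $i$, Lemma~\ref{lem:spread} gives
\[
\lambda(H_i)\le\lambda(N_i)+\lambda(V_i)+L_i^{-2}\lambda(\R^n).
\]
With \eqref{eq:noisy}, this shows that $\sum_i\one_{H_i}(p)/i<\infty$ for $\lambda$-a.e.\ $p$. By Kronecker's lemma, the set $\{i:p\in H_i\}$ then has density zero.

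Let $C_i(p)$ be the $i$-cell containing $p$. Recall that $v^i\to v$ a.e.\ on $G$ and that the $\pi_i$ are equidistributed. So for a.e.\ $p\in G^\alpha$ the set of $i$ for which $C_{i-1}(p)$ is transverse has lower density at least $1-\kappa$. The same is therefore true of the set of $i$ for which
\begin{equation}\label{eq:light}
\lambda(C_i(p))\le q_i^{-m-j+\kappa}\lambda(C_{i-1}(p)).
\end{equation}

\step{Step 3: Mass distribution.}
We have $\log q_i\sim\frac12\log i$ and $\log(1/h_i)\sim\frac12i\log i$. Multiply the inequalities \eqref{eq:light}, using $C_i(p)\subset C_{i-1}(p)$ at the remaining indices. For a.e.\ $p\in G^\alpha$ we obtain
\[
\lambda(C_i(p))\le h_{i+1}^t\qquad\text{for all large $i$.}
\]
Let $E_N$ be the set of $p\in G$ for which this holds for all $i\ge N$. A set of diameter $r\in[s_{i+1},s_i)$, $i\ge N$, which meets $E_N$ meets at most $3^k$ of the $i$-cells. Its intersection with $E_N$ therefore has measure $\lesssim r^t$. Thus $\lambda\on E_N\lesssim\mathcal H^t$, and $\lambda(A\cap E_N)=0$ for every $N$.
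\end{proof}

\section{$k$-current in $\R^{k+m}$}\label{sec:current}
In this section $m\ge2$. Call a $k$-cycle \textbf{admissible} if its support is Lebesgue null and its mass is concentrated on a thick set.

\begin{constr}[Replacing a simplex]\label{constr:simplex}
\step{Step 1: Filling the punctures.}
Let $\chi:[0,\infty)\to[0,1]$ be smooth, with $\chi=0$ on $[0,1/4]$ and $\chi=1$ on $[1/2,\infty)$. In the pattern $Y^{q_i}$, multiply the bracket in \eqref{eq:pair} by $\chi(d(y)/\delta_i)$. Near a puncture each pair is now a constant double point. After composing with $y_i$, we have a multivalued function which, near \emph{every} $x\in\R^k$, consists of $q_i^m$ smooth branches $g_i$, counted with multiplicity. They satisfy
\begin{equation}\label{eq:branches}
|g_i|\le mq_i,\qquad|h_iDg_i|\lesssim\frac{\delta_i}{\max(d\circ y_i,\delta_i)},\qquad\sum_{\text{branches}}Dg_i=0 .
\end{equation}
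Where $d\circ y_i>\delta_i/2$ they are the sections of $X_i$.

Let $P_x$ be the law of independent uniform choices of a branch $g_i$ at $x$, for $i>i_0$. Put
\[
F_i=\sum_{i_0<l\le i}h_lg_l,\qquad\Xi_i=DF_i(x).
\]
By \eqref{eq:tail}, the values $F_i(x)$ converge uniformly to a limit $F$.

\step{Step 2: The choice of the $b_i$.}
Let the $b_i$ be independent and uniform in $[0,2]^2$, and fix $x$. By \eqref{eq:branches}, the increments of $\Xi_i$ are independent, centered and uniformly bounded. Their second moments are $\lesssim\delta_i^2\log(1/\delta_i)$, and these are summable by \eqref{eq:param}. Hence $\Xi_i$ converges almost surely to some $\Xi$, and the inequalities of Rosenthal and Doob give $\E\sup_i|\Xi_i|^k\lesssim1$. The events $d(y_i(x))<\delta_i$ have probability $\lesssim\delta_i^2$, so almost surely only finitely many of them occur.

By Fubini's theorem we can fix the $b_i$ so that the following hold for the measure $dP_x\,dx$. The function $\sup_i|\Xi_i|^k$ is integrable over bounded sets of $x$, and almost everywhere
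\begin{equation}\label{eq:eventually}
\Xi_i\to\Xi,\qquad(x,F-F_I(x))\in G_I\quad\text{for all large $I$.}
\end{equation}

\step{Step 3: The current.}
Let $\Delta\subset\R^k$ be a $k$-simplex, let $\psi$ be the product of its barycentric coordinates, and let $0<\varepsilon\le1$. Let $T_i$ be the average of the oriented graphs over $\Delta$ of the branches of $\varepsilon\psi F_i$. Locally this is a finite average of graphs of smooth functions vanishing on $\partial\Delta$. Therefore $\partial T_i=\partial[\![\Delta]\!]$. By dominated convergence, $T_i$ converges weakly to the current
\begin{equation}\label{eq:current}
T_{\Delta,\varepsilon}(\eta)=\int_\Delta\int\Bigl\langle\eta(x,\varepsilon\psi F),\
\bigwedge_{a=1}^k\bigl(e_a,\ \varepsilon(\psi\,\Xi e_a+F\,\partial_a\psi)\bigr)\Bigr\rangle\,dP_x\,dx .
\end{equation}
It has finite mass, compact support, and boundary $\partial[\![\Delta]\!]$. As $\varepsilon\searrow0$ it converges weakly to $[\![\Delta]\!]$, and its mass converges to the volume of $\Delta$.
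\end{constr}

\begin{lem}[Density of admissible cycles]\label{lem:dense}
Every $k$-cycle is a weak limit of admissible cycles, with convergence of the masses.
\end{lem}
\begin{proof}
By \eqref{eq:eventually} and \eqref{eq:current}, the mass of $T_{\Delta,\varepsilon}$ is concentrated on the images of pieces of the sets $G_I$ under countably many diffeomorphisms
\[
(x,z)\mapsto\bigl(x,\varepsilon\psi(x)(z+F_I(x))\bigr).
\]
Here $x$ ranges over a small ball in $\Int\Delta$ and $F_I$ is one of the branches on that ball. The union of these images is thick by Theorem~\ref{thm:G} and Lemma~\ref{lem:ideal}.

By \eqref{eq:tail}, each vertical fiber of $\spt T_{\Delta,\varepsilon}$ is covered by $\prod_{l\le i}q_l^m$ balls of radius $h_i$. Since $h_i\prod_{l\le i}q_l=(200m)^{i_0-i}\to0$, the support is Lebesgue null.

Now write a polyhedral cycle as a real combination of non-overlapping simplices, and replace each simplex by an isometric copy of the corresponding $T_{\Delta,\varepsilon}$. This proves the lemma for polyhedral cycles.

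For a general cycle $T$, \cite[4.2.24]{Fed} gives polyhedral chains $P_l\to T$, with uniformly bounded supports, such that $\limsup_l(\M(P_l)+\M(\partial P_l))\le\M(T)$. By lower semicontinuity, $\M(P_l)\to\M(T)$ and $\M(\partial P_l)\to0$. Subtracting from $P_l$ the cone over $\partial P_l$ reduces the claim to the polyhedral case.
\end{proof}

The supports of these cycles still contain flat faces of dimension $k-1$, and we have no control of them over the branch loci. The next lemma removes both defects.

\begin{lem}[From the mass to the support]\label{lem:support}
If $T$ is admissible and $\varepsilon>0$, there is a cycle $T'$ with thick support and $\M(T-T')\lesssim\varepsilon$.
\end{lem}
\begin{proof}
Fix a sequence of orthonormal frames of $\R^n$ in which each member of a countable dense set of frames occurs infinitely often. We construct admissible cycles $T_i$, compact thick sets $E_i$, and bounded open sets $\Omega_i$ disjoint from $E_i$, such that
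\begin{equation}\label{eq:induction}
\spt T_i\subset E_i\cup\Omega_i,\qquad\|T_i\|(\Omega_i)\le2^{-i}\varepsilon .
\end{equation}
Start with $T_1=T$, choose $E_1$ by inner regularity, and let $\Omega_1$ be a large open ball with $E_1$ removed.

\step{Step 1: Opening holes.}
Take a Whitney decomposition of $\Omega_i$ into closed cubes which are dyadic for the $i$-th frame. Subdivide all cubes the same number of times, so that their sides $\ell(Q)$ are at most $2^{-i}$. The resulting family $\mathcal W_i$ is locally finite in $\Omega_i$, and the sides of touching cubes have ratio at most $4$. Let $Q^-=(1-2^{-i})Q$ be the concentric closed cube.

For $Q\in\mathcal W_i$ choose $c_Q\in\frac12Q\setminus\spt T_i$ with
\begin{equation}\label{eq:center}
\int_Q\Bigl(\frac{\ell(Q)}{|p-c_Q|}\Bigr)^k\,d\|T_i\|(p)\lesssim\|T_i\|(Q).
\end{equation}
This is possible by averaging over $c_Q$, because $k<n$ and $\spt T_i$ is null. Let $\operatorname{rad}_Q$ be the radial projection from $c_Q$ onto $\partial Q$. Define
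\[
\Psi_Q=(1-2^{-i-2})\operatorname{rad}_Q+2^{-i-2}\operatorname{id}\quad\text{on }Q\setminus\{c_Q\},
\]
and let $\Psi_Q$ be the identity outside $Q$. The image of $\Psi_Q$ misses $Q^-$, and its local Lipschitz constant at $p\in Q$ is $\lesssim\ell(Q)/|p-c_Q|$. On each pyramid with vertex $c_Q$ over a face of $Q$, with the vertex removed, it is the restriction of a smooth diffeomorphism between open sets. So it preserves both thick sets and null sets.

The cycle $\Psi_{Q\#}T_i-T_i$ is supported in $Q$, and by \eqref{eq:center} its mass is $\lesssim\|T_i\|(Q)$. Hence
\[
T_{i+1}=T_i+\sum_{Q\in\mathcal W_i}(\Psi_{Q\#}T_i-T_i)
\]
is a cycle with $\M(T_{i+1}-T_i)\lesssim2^{-i}\varepsilon$, and its mass is concentrated on a thick set. Its support lies in
\[
\spt T_i\cup\bigcup_Q\Psi_Q(Q\cap\spt T_i).
\]
This set is null. It is also closed, because only finitely many cubes exceed any given size. So $T_{i+1}$ is admissible. In $\Int Q$ it coincides with $\Psi_{Q\#}T_i$. Therefore
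\[
\spt T_{i+1}\subset E_i\cup O_i,\qquad\text{where }O_i=\Omega_i\setminus\bigcup_{Q\in\mathcal W_i}Q^-\text{ is open.}
\]

\step{Step 2: Keeping the holes open.}
Let $E_{i+1}$ be the union of $E_i$ and a compact thick subset of $\spt T_{i+1}$ which carries all but $2^{-i-1}\varepsilon$ of the mass of $T_{i+1}$. Put
\[
\Omega_{i+1}=\bigl\{p:2\dist(p,\spt T_{i+1})<\dist\bigl(p,E_{i+1}\cup(\R^n\setminus O_i)\bigr)\bigr\}.
\]
Then \eqref{eq:induction} holds for $i+1$. A point of $\overline{\Omega_{i+1}}\setminus O_i$ lies in $\spt T_{i+1}$, hence in $E_i$. Thus
\[
E_{i+1}\cup\overline{\Omega_{i+1}}\subset E_i\cup O_i\subset E_i\cup\Omega_i .
\]
It follows that the $T_i$ converge in mass to a cycle $T'$ with $\M(T-T')\lesssim\varepsilon$ and
\[
\spt T'\subset N\cup\bigcup_iE_i,\qquad N=\bigcap_iO_i .
\]

\step{Step 3: The residual set.}
By Lemma~\ref{lem:ideal}, it remains to show that $N$ is purely $1$-unrectifiable. If not, there are a unit speed $C^1$ curve $\gamma$ and a density point $t_0$ of $\gamma^{-1}(N)$ with $p=\gamma(t_0)\in N$. Some frame in which no coordinate of $\gamma'(t_0)$ vanishes is used for infinitely many $i$.

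For such $i$, let $\ell\le2^{-i}$ be the side of a cube of $\mathcal W_i$ containing $p$. The ball $B(p,\ell/4)$ is covered by the cubes touching this one. So $N\cap B(p,\ell/4)$ lies within distance $2^{1-i}\ell$ of a bounded number of hyperplanes, each orthogonal to a vector of the frame. Near $t_0$ every coordinate of $\gamma'$ is bounded away from zero. Hence $\gamma^{-1}(N)$ occupies a fraction $O(2^{-i})$ of the interval $|t-t_0|<\ell/4$. Letting $i\to\infty$ contradicts the choice of $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:dense} and~\ref{lem:support} give the approximation by cycles with thick support. Approximating a nonzero cycle shows that nonzero ones exist.

Any such cycle $T$ is simple. Indeed, at a point where $\vec T$ is not simple, its contractions with the coordinate $(k-1)$-covectors span a space of dimension at least $k+1$. So the restriction of $\|T\|$ to the set of these points has $k+1$ independent directions. Since $\dim_H\spt T\le n<m+k+1$, thickness implies that this restriction is zero.
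\end{proof}

\section{Measure in $\R^{k+1}$}\label{sec:measure}
Now let $m=1$. The fibers of $X_i$ are cosets of $\Z$, and they carry no probability measure invariant under the monodromy. We use instead a different measure for each coordinate direction, and check that these measures are equivalent.

\begin{proof}[Proof of Theorem~\ref{thm:codim1}]
\step{Step 1: The choice of the $b_i$.}
The slope $\xi_i=\xi_i(x)$ does not depend on the sheet, and $|\xi_i|\lesssim\delta_i/d(y_i(x))$. Let the $b_i$ be independent and uniform in $[0,2]^2$, and fix $x$. Adding $e_1$ to $b_i$ changes the sign of $\xi_i$ and preserves $d(y_i(x))$. Hence the variables $\xi_i\one_{\{d\circ y_i\ge\delta_i\}}$ are independent and centered, with second moments $\lesssim\delta_i^2L_i$. The event $d(y_i(x))<\delta_i$ has probability $\lesssim\delta_i^2$, and the integral of $|\xi_i|$ over it is also $\lesssim\delta_i^2$.

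Put $\Xi_i=\sum_{i_0<l\le i}\xi_l$. By Doob's inequality, the Borel--Cantelli lemma and Fubini's theorem, we can fix the $b_i$ with the following properties. We have $\sup_i|\Xi_i|\in L^1([0,1]^k)$. For a.e.\ $x$, the sequence $\Xi_i(x)$ converges to a limit $\Xi(x)$, and $d(y_i(x))\ge\delta_i$ for all large $i$.

\step{Step 2: Bounded lifts along lines.}
Fix $a\in\{1,\dots,k\}$. As $\pi_i$ has rank $2$, almost every line parallel to $e_a$ misses $y_i^{-1}(Z)$. Over such a line, let $\vartheta_{i,a}$ be the section of $X_i$ whose value at $x_a=0$ lies in $[0,1)$.

The entries of $L_i\pi_ie_a$ are odd, so translation by $L_ir_ie_a$ conjugates $u\circ y_i$. It therefore changes the sign of $\partial_a\vartheta_{i,a}$, and $\vartheta_{i,a}$ has period $2L_ir_i$. The argument of $u$ has uniformly bounded variation on segments of length at most $1$ which miss $Z$, because a segment subtends an angle at most $\pi$ at a puncture. It follows that
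\begin{equation}\label{eq:lift}
|\vartheta_{i,a}|\lesssim L_i .
\end{equation}

\step{Step 3: Equivalent measures.}
Let $t_i$, $i>i_0$, be independent random integers, where $t_i$ takes the value $t$ with probability proportional to $e^{-\delta_i|t|}$. Let $P_x^a$ be the law of the sequence $w_i=\vartheta_{i,a}(x)+t_i$.

By \eqref{eq:lift}, the $i$-th marginals of $P_x^a$ and $P_x^1$ differ by an integer translation of size $O(L_i)$. The density of one with respect to the other is therefore $1+O(\delta_iL_i)$. Kakutani's theorem \cite{Kak} states that two product measures with equivalent marginals are equivalent if the squared Hellinger distances between the marginals are summable. By \eqref{eq:param}, $P_x^a$ and $P_x^1$ are equivalent for a.e.\ $x$.

The probability that $|t_i|>q_i/2$ is $\lesssim e^{-L_i^2/2}$, which is summable. So almost surely $|w_i|\le q_i$ for large $i$, and the series $F=\sum_ih_iw_i$ converges. Let $\nu_a$ be the law of $(x,F)$ under $dP_x^a\,dx$, $x\in[0,1]^k$. The measures $\nu_1,\dots,\nu_k$ are mutually equivalent.

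\step{Step 4: The currents and the support.}
For fixed $(t_l)$, the graph of $\sum_{l\le i}h_l(\vartheta_{l,a}+t_l)$ over almost every unit segment of $[0,1]^k$ parallel to $e_a$ is a smooth arc. Average these arcs over the segments and over $(t_l)$. This gives $1$-currents whose boundaries have mass at most $2$. By Step 1 and dominated convergence, they converge weakly to
\[
S_a=(e_a,\Xi(x)e_a)\,\nu_a ,
\]
which is therefore normal. The densities of $S_1,\dots,S_k$ with respect to $\nu_1$ are independent, so $\nu_1$ has $k=n-1$ independent directions.

By Steps 1 and 3, almost surely $(x,\sum_{i>I}h_iw_i)\in G_I$ for large $I$. Hence $\nu_1$ is concentrated on the images of pieces of the sets $G_I$ under countably many diffeomorphisms
\[
(x,z)\mapsto\Bigl(x,\ z+\sum_{i_0<l\le I}h_lg_l(x)\Bigr),
\]
where the $g_l$ are local sections of $X_l$. The union of these images is thick by Theorem~\ref{thm:G} and Lemma~\ref{lem:ideal}. The restriction of $\nu_1$ to a compact subset of this union of positive measure is the required measure.
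\end{proof}

\end{document}
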